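\documentclass[aps,prl,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Finite local heterogeneity at the dynamical transition of simple glass formers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the single-particle fluctuations of many-body glass formers in $d$ dimensions, to leading order in $1/d$. They have so far been inferred from the random Lorentz gas (RLG), which has the same mean-field dynamics and whose non-Gaussian parameter $\alpha_2$ diverges at the dynamical transition. We show that the equivalence does not extend to fluctuations: at all times and densities, the four-point vertex of a tagged particle is exactly half that of the RLG tracer. In the glass phase this gives the local susceptibilities in closed form for a general pair potential. They \emph{remain finite at the transition}. The plateau of $d\alpha_2$ never exceeds $6$ for repulsive potentials, and reaches $2.81$ for hard spheres. The divergent susceptibility of the RLG coincides instead with the \emph{collective} susceptibility of the many-body system.
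\end{abstract}

\maketitle

\paragraph{Introduction --}
Dynamical heterogeneity in supercooled liquids is usually measured in two ways. The four-point susceptibility $\chi_4$ sums the correlations between the motions of different particles~\cite{book4}, while the non-Gaussian parameter $\alpha_2$ probes one particle at a time~\cite{kob}. Both grow as the liquid slows down. Mean-field theories agree that $\chi_4$ diverges at the dynamical transition~\cite{BBMR,FPRR}, but the fate of $\alpha_2$ is less clear. Mode-coupling theory (MCT) gives it a finite plateau~\cite{fuchs}. That theory is approximate, however, and it scales incorrectly with the spatial dimension $d$~\cite{laudicina}. The limit $d\to\infty$, in which both the statics and the dynamics of simple liquids can be solved~\cite{KPZ,MKZ,PUZ}, offers a controlled setting for the question.

In that limit, the mean squared displacement (MSD) of a hard sphere (HS) liquid maps onto that of the random Lorentz gas (RLG), a single tracer among fixed obstacles~\cite{RLG}. Biroli \emph{et al.}~\cite{BCFHZ} and Folena \emph{et al.}~\cite{folena} computed the fluctuations of the RLG tracer in the glass phase. They found that the thermal and heterogeneous susceptibilities diverge as $\epsilon^{-1/2}$ and $\epsilon^{-1}$, where $\epsilon$ is the distance to the transition. On the strength of the mapping, Ref.~\cite{BCFHZ} concluded that $\alpha_2$ also diverges in many-body systems, through a mechanism that involves no correlations between particles.

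Charbonneau, Hu and Morse~\cite{CHM} later simulated both the RLG and the many-body Mari--Kurchan (MK) model~\cite{MK}, and found that their fluctuations differ. They proposed that the relative variance of the squared displacement in a cage is twice as large in the RLG, a rule that matches their high-density data and preserves the divergence. To our knowledge, the many-body fluctuations have not been computed directly in the large-$d$ limit. References~\cite{CHM,laudicina} also note the lack of any expression for $\alpha_2(t)$ within dynamical mean-field theory (DMFT).

In this Letter, we carry out that calculation. We obtain a linear equation for $\alpha_2(t)$ that holds on both sides of the transition, and solve it in closed form for the long-time plateau of the glass. The outcome confirms the results of Ref.~\cite{BCFHZ} for the RLG, but reverses its conclusion for many-body systems. The reason is simple. In the RLG, all of the motion of a tracer--obstacle pair belongs to the tracer. In a liquid, half of it belongs to the neighbor, and the many neighbors of a particle do not follow that particle's fluctuations. The feedback that destabilizes the cage is therefore halved. We use the standard tools of the field (virial truncation, saddle points and replica continuation), so the derivation is exact in the usual sense of large-$d$ theory, and is not mathematically rigorous.

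\paragraph{Measures of dynamical fluctuations --}
We consider $N$ particles at equilibrium at number density $\rho$, with pair potential $v(r)=\bar v[d(r-1)]$. The Boltzmann factor $w(h)=e^{-\beta\bar v(h)}$ is assumed bounded, with $\int dh\,e^h|1-w|<\infty$. For HS, $w$ is the step function. The scaled packing fraction is $\hat\varphi=\rho V_d/d$, where $V_d$ is the volume of the unit ball. In the MK version of the system, each pair distance is shifted by an independent random vector, uniform in the box. Limits are taken in the order $N\to\infty$, $d\to\infty$, $t\to\infty$, which excludes activated hopping~\cite{CJPZ}.

Let $r(t)$ be the displacement of a tagged particle. We write $\langle\cdots\rangle$ for the average over trajectories that start from a given configuration, and $[\cdots]$ for the average over initial configurations and disorder. Following Ref.~\cite{BCFHZ}, we define $\hat\Delta=d[\langle r^2\rangle]$ and
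\begin{equation}
\begin{split}
\hat\chi^{\rm S}_{\rm th}&=d^3[\langle r^4\rangle-\langle r^2\rangle^2],\\
\hat\chi^{\rm S}_{\rm het}&=d^3\big([\langle r^2\rangle^2]-[\langle r^2\rangle]^2\big).
\end{split}
\end{equation}
Their sum $\hat\chi_4^{\rm S}$ fixes the non-Gaussian parameter, $\alpha_2=\frac{d}{d+2}[\langle r^4\rangle]/[\langle r^2\rangle]^2-1$. For $d\to\infty$,
\begin{equation}
\hat\alpha_2\equiv d\alpha_2=\hat\chi_4^{\rm S}/\hat\Delta^2-2 .
\end{equation}
By isotropy, the kurtosis of one Cartesian component of $r$ is exactly $3(1+\alpha_2)$. It thus tends to $3$ whenever $\hat\alpha_2$ is finite, and needs no separate treatment.

To handle statics and dynamics together, we attach to each particle a list of vectors $\bar x=\{x_a\}$. For the dynamics, these are its displacements $x_t$ and the conjugate response fields $\hat x_t$~\cite{MKZ}. For the long-time limit in the glass, they are its positions in $n\to1$ replicas of one glass state, measured from replica $1$, which is the initial configuration~\cite{FPRR,folena}. The observables above are all fluctuations of the Gram matrix $Q_{ab}=d\,x_a\cdot x_b$.

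A free particle has weight $p_0(\bar x)\propto e^{-d\Tr JQ}$, where $J$ is linear in the mass and the friction coefficient, and vanishes for replicas. A pair with initial separation $R$ and relative displacements $\bar r$ has weight $W(R,\bar r)$. By rotational invariance, its Mayer integral depends only on the Gram matrix of $\bar r$,
\begin{equation}\label{eq:mayer}
M(\bar r)\equiv\rho\!\int\! dR\,(W-1)=-d\hat\varphi\,\cF(Q[\bar r])+O(1).
\end{equation}
The function $\cF$ is the standard one of Refs.~\cite{KPZ,MKZ,PUZ}, and is written out in Appendix~A.

\paragraph{Results --}
We first derive the distribution $p(\bar x)$ of a tagged particle. In the MK model, averaging over the shifts gives each pair a factor $1+M(\bar x_i-\bar x_j)/N$. For $N\to\infty$ it follows that
\begin{equation}\label{eq:self}
p(\bar x)\propto p_0(\bar x)\exp\int d\bar y\;p(\bar y)\,M(\bar x-\bar y).
\end{equation}
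Equation~\eqref{eq:self} is the stationarity condition of the second-virial free energy. It therefore also holds for unshifted particles, up to terms exponentially small in $d$~\cite{FP,KPZ,MKZ}. For the RLG, the Poisson average over obstacles gives the same equation with $\bar y=0$.

Let $Q^*$ be the mean Gram matrix, and let $Q$ and $Q'$ be those of $\bar x$ and $\bar y$. Then
\begin{equation}
Q[\bar x-\bar y]_{ab}=Q_{ab}+Q'_{ab}-d\,(x_a\cdot y_b+y_a\cdot x_b).
\end{equation}
Because $p(\bar y)$ is isotropic, the last term has zero mean and variance $O(1/d)$. The variance of $Q'$ is also $O(1/d)$, as Eq.~\eqref{eq:G} will confirm. A Taylor expansion thus turns the exponent in Eq.~\eqref{eq:self} into $-d\hat\varphi\,\cF(Q+Q^*)+O(1)$. The $O(1)$ remainder is a smooth function of $Q$. It changes only by $O(d^{-1/2})$ over a typical fluctuation, and so does not affect the leading covariance.

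Passing from $\bar x$ to $Q$ brings a Jacobian $(\det Q)^{d/2}$, up to factors of order one. The distribution of $Q$ is then $e^{dS(Q)}$, with
\begin{equation}\label{eq:Smb}
S(Q)=S_0(Q)-\hat\varphi\,\cF(Q+Q^*),
\end{equation}
where $S_0=\frac12\ln\det Q-\Tr JQ$. We compare this with an RLG at density $\hat\varphi/2$, whose tracer has half the mass and half the friction. Writing the Gram matrix of the tracer as $2Q$, we find, up to a constant,
\begin{equation}\label{eq:Srlg}
S_{\rm RLG}(Q)=S_0(Q)-\tfrac12\hat\varphi\,\cF(2Q).
\end{equation}
Both actions lead to the saddle point $S_0'(Q^*)=\hat\varphi\,\cF'(2Q^*)$, which is the known mapping between the two systems~\cite{RLG}. Their \emph{second} derivatives, however, differ. The scaled covariance $G=d\operatorname{Cov}(Q,Q)$ is
\begin{equation}\label{eq:G}
\begin{gathered}
G_\theta^{-1}=G_0^{-1}+2\theta\,\hat\varphi\,\cF''(2Q^*),\\
\theta=\tfrac12\ \text{(many-body)},\qquad\theta=1\ \text{(RLG)}.
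\end{gathered}
\end{equation}
Here $G_0=(-S_0'')^{-1}$ is the Gaussian covariance, with entries $Q^*_{ac}Q^*_{bd}+Q^*_{ad}Q^*_{bc}$.

Equation~\eqref{eq:G} is our main result. Its coefficients are fixed by the DMFT solution (Appendix~A), so that
\begin{equation}\label{eq:a2t}
\hat\alpha_2(t)=(G_\theta)_{tt,tt}/\hat\Delta(t)^2-2
\end{equation}
is determined by a linear problem at every time and density. With $\Lambda=-2\hat\varphi\,G_0\cF''$, we can write $G_\theta=(1-\theta\Lambda)^{-1}G_0$. A mode whose eigenvalue approaches one makes the RLG singular. For a tagged particle, the same mode is only amplified twofold.

We now solve Eq.~\eqref{eq:G} in the glass phase. From here on, $\hat\varphi$ and $\hat\Delta$ refer to the many-body system, and $\sigma=\hat\Delta^{1/2}$. (The matching RLG has density $\hat\varphi/2$ and MSD $2\hat\Delta$; the ratios below are unaffected by this rescaling.) With $\gamma$ the standard normal density, let
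\begin{equation}
\begin{gathered}
q(y)=\int d\xi\,\gamma(\xi)\,w(y+\sigma\xi),\quad d\nu=e^{y-\sigma^2/2}q\,dy,\\
\lambda=\sigma(\ln q)',\qquad\mu=\sigma^2(\ln q)''.
\end{gathered}
\end{equation}
The cage size solves $\frac{\hat\varphi}{2}\int d\nu\,\lambda^2=1$, and its fluctuations involve three further integrals,
\begin{equation}\label{eq:ABC}
(A,B,C)=\frac{\hat\varphi}{2}\int d\nu\,(\mu^2,\ \mu\lambda^2,\ \lambda^4).
\end{equation}
Inverting Eq.~\eqref{eq:G} for $n\to1$ (Appendix~B) gives
\begin{align}
\frac{\hat\chi^{\rm S}_4}{\hat\Delta^2}&=\frac{2+\theta(4B+C)}{(1-\theta A)^2}-\frac1{1-\theta A}+\frac{2}{2-\theta(A-B)},\label{eq:chi4}\\
\frac{\hat\chi^{\rm S}_{\rm th}}{\hat\Delta^2}&=\frac2{1-\theta A}-\frac1{2-\theta(A-B)},\label{eq:chith}
\end{align}
together with
\begin{equation}\label{eq:A}
1-A=-\,d\ln\hat\varphi/d\ln\hat\Delta .
\end{equation}
The stable glass therefore has $A<1$. At the dynamical transition $\hat\varphi_{\rm d}$, where this solution ends, $1-A$ vanishes as $\epsilon^{1/2}$. For $\theta=1$, Eqs.~\eqref{eq:chi4} and \eqref{eq:chith} recover the divergences of Refs.~\cite{BCFHZ,folena}. For $\theta=1/2$, the factor $1-\theta A$ never falls below $1/2$. The other denominator does not vanish either, because $B\ge-1$ for every potential. Appendix~C shows that, throughout the equilibrium glass phase and up to $\hat\varphi_{\rm d}$,
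\begin{equation}\label{eq:bound}
\hat\alpha_2\le
\begin{cases}
6 & \text{for repulsive potentials},\\
6+\frac83\hat\Delta & \text{in general}.
\end{cases}
\end{equation}
The local susceptibilities are smooth functions of $\hat\Delta$. They can inherit its square-root singularity, but they do not diverge.

For HS, the value at the transition reduces to
\begin{equation}\label{eq:HS}
\hat\alpha_2(\hat\varphi_{\rm d})=2(\hat\Delta_{\rm d}+B)+\frac4{3+B}\simeq2.81 .
\end{equation}
Table~\ref{tab} compares the two systems at other densities. The ratio of their relative variances is $1.88$ at infinite density and $2.06$ at $\hat\varphi=10.5$. This near coincidence explains why the factor of two proposed in Ref.~\cite{CHM} describes the high-density simulations. Closer to $\hat\varphi_{\rm d}$ the ratio grows without bound, and no constant factor can relate the two models. Appendix~D checks Eq.~\eqref{eq:G} against two cases that can be solved without replicas.

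\begin{table}[t]
\caption{Long-time value of $\hat\chi_4^{\rm S}/\hat\Delta^2=\hat\alpha_2+2$ for HS and for the RLG at density $\hat\varphi/2$, from Eq.~\eqref{eq:chi4}. The integrals were evaluated by hand, as described in Appendix~C.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\sigma$ & $\hat\varphi$ & $A$ & $B$ & HS & RLG\\ \hline
$0$ & $\infty$ & $0.500$ & $-0.722$ & $3.02$ & $5.68$\\
$0.25$ & $10.5$ & $0.589$ & $-0.690$ & $3.08$ & $6.36$\\
$0.5$ & $6.33$ & $0.694$ & $-0.657$ & $3.28$ & $8.54$\\
$0.75$ & $5.17$ & $0.815$ & $-0.622$ & $3.69$ & $18.0$\\
$1.074$ & $4.807$ & $1$ & $-0.574$ & $4.81$ & $\infty$
\end{tabular}
\end{ruledtabular}
\end{table}

The shape of the cages shows the same contrast. If $\Sigma$ is the $d\times d$ covariance matrix of a particle's position within a glass state, then (Appendix~B)
\begin{equation}\label{eq:shape}
\frac{d\,[\Tr\Sigma^2]}{[\Tr\Sigma]^2}=\frac1{1-\theta A}.
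\end{equation}
This measure of anisotropy diverges in the RLG. In a many-body system it equals exactly $2$ at the transition, whatever the potential.

To locate the missing divergence, we multiply $p_0$ by a source $e^{d\Tr\eta Q}$. If the source acts on the tagged particle alone, $Q^*$ stays fixed in Eq.~\eqref{eq:Smb}, and $\delta Q=G_{1/2}\,\eta$. If it acts on all particles, then $\delta Q^*=\delta Q$, which doubles the term in $\cF''$ and gives $\delta Q=G_1\eta$. This second response is the sum of the covariances with all particles. Hence, at fixed $N$, volume and temperature,
\begin{equation}\label{eq:coll}
d\operatorname{Cov}(Q_i,Q_i)=G_{1/2},\quad d\sum_j\operatorname{Cov}(Q_i,Q_j)=G_1 .
\end{equation}
The single-particle susceptibility of the RLG thus \emph{is} the collective $\chi_4$ of the liquid, at all times. Its divergence comes entirely from the terms $j\ne i$.

For unshifted particles, these terms can be resolved in space. Consider the observable $o=d\,(x_1-x_2)\cdot(x_3-x_4)$, which isolates the critical (replicon) sector, and a source conjugate to it with wave vector $k=O(\sqrt d)$. Neighbors lie at unit distance in isotropic directions, so their response enters Eq.~\eqref{eq:Smb} with the spherical average of a plane wave, $e^{-k^2/2d}$. Density and displacement modes carry at most one replica index, and by permutation symmetry do not mix with this sector. Equation~\eqref{eq:G} then holds there with $\theta=(1+e^{-k^2/2d})/2$. Denoting the cage centers by $X_j$, we obtain
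\begin{equation}\label{eq:Sk}
\frac{d}{N\hat\Delta^2}\Big[\Big\langle\Big|\sum_jo_je^{ik\cdot X_j}\Big|^2\Big\rangle\Big]=\frac1{1-\frac A2(1+e^{-k^2/2d})}.
\end{equation}
Small $k$ defines a length $\xi_4^2=A/[4d(1-A)]$. It diverges as $\xi_4\sim\epsilon^{-1/4}$, with the known mean-field exponent~\cite{BBMR} (see Ref.~\cite{TY} for diverging lengths in large $d$). Large $k$ gives the self part, Eq.~\eqref{eq:shape}, which stays finite.

Finally, pinning a fraction $c$ of the particles connects the two behaviors. The interaction term in Eq.~\eqref{eq:Smb} becomes $(1-c)\cF(Q+Q^*)+c\,\cF(Q)$. The quantity $\theta A$ is then replaced by a sum $a_{\rm m}+a_{\rm p}$ of contributions from mobile and pinned neighbors, and likewise for $\theta B$ and $\theta C$. A uniform source doubles only the mobile term, so the transition occurs at $2a_{\rm m}+a_{\rm p}=1$. There, $1-\theta A$ becomes $a_{\rm m}$, which vanishes linearly as $c\to1$. For HS, Eq.~\eqref{eq:chi4} then gives $\hat\alpha_2\propto(1-c)^{-2}$ along the transition line. The local divergence thus requires that \emph{all} neighbors be frozen.

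\paragraph{Conclusions --}
We have derived the leading single-particle fluctuations of many-body glass formers in large $d$. The RLG reproduces both the MSD and the collective susceptibility of these systems, but not their local fluctuations. For those, the exact theory agrees qualitatively with MCT~\cite{fuchs}: the plateau of $\alpha_2$ grows on approaching the dynamical transition and reaches a finite limit. Table~\ref{tab}, the anisotropy of Eq.~\eqref{eq:shape} and the dependence on pinning involve no adjustable parameter, and can be tested by simulating the MK model.

One question remains open. We have not solved Eq.~\eqref{eq:a2t} on the time scale of structural relaxation, and so have not shown that the \emph{peak} of $\hat\alpha_2(t)$ stays bounded when $\hat\varphi_{\rm d}$ is approached from the liquid. Simulations of the MK model in $d\le8$ find that this peak grows~\cite{CHM}. The argument for its divergence, however, rested on a divergent plateau~\cite{BCFHZ}, and no longer applies. A divergence would require a singularity of $(1-\Lambda/2)^{-1}$, distinct from the singularity of $(1-\Lambda)^{-1}$ that marks the transition. No such singularity exists in the plateau of the glass. Evaluating Eq.~\eqref{eq:a2t} on the numerical DMFT solution would settle the matter.

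\paragraph{Appendix A: The Mayer integral --}
For Langevin dynamics with mass $m$ and friction $\zeta$, both of order $d^2$, and with Maxwellian initial velocities,
\begin{equation*}
\ln p_0=-\tfrac12\beta m\dot x_0^2+\!\int\! dt\,\big[\zeta T\hat x_t^2-\hat x_t\cdot(m\ddot x_t+\zeta\dot x_t)\big],
\end{equation*}
where $\hat x_t$ is imaginary. This has the form $-d\Tr JQ$.

Write $|R|=1+h/d$, so that the radial measure $\rho\,dR$ becomes $d\hat\varphi\,e^hdh$. For large $d$, the projections $z_a=d\,r_a\cdot R/|R|$ are centered Gaussian variables with covariance $Q_{ab}=d\,r_a\cdot r_b$. The scaled gap $d(|R+r_a|-1)$ becomes $h_a=h+z_a+Q_{aa}/2$. Similarly, $\hat r_t\cdot\nabla v$ becomes $\hat h_t\,\bar v'(h_t)$, with $\hat h_t=\hat z_t+Q_{t\hat t}$. Equation~\eqref{eq:mayer} follows, with
\begin{equation}
\cF(Q)=\int dh\,e^h\,\mathbb E_z(1-W).
\end{equation}
For the dynamics, $W=w(h)\exp[-\int dt\,\hat h_t\bar v'(h_t)]$, and HS are obtained as the limit of steep potentials. For replicas, $W=\prod_{a=1}^nw(h_a)$ with $h_1=h$.

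Gaussian integration by parts gives the first two variations of $\cF$. For $l=1,2$ and discretized time,
\begin{equation}\label{eq:D}
\begin{gathered}
\delta^l\cF=-\int dh\,e^h\,\mathbb E_z\,\mathcal D^lW,\\
\mathcal D=\tfrac12\sum_{ab}\delta Q_{ab}\partial_a\partial_b+\sum_t\big(\tfrac12\delta Q_{tt}\partial_t+\delta Q_{t\hat t}\partial_{\hat t}\big),
\end{gathered}
\end{equation}
where $\partial_a$ differentiates with respect to $h_a$. At $2Q^*$, an average weighted by $W$ is an average over the one-dimensional pair process of DMFT~\cite{MKZ}. The vertex $\cF''$ therefore consists of force correlations and responses of that process, with up to four time arguments.

\paragraph{Appendix B: The glass phase --}
We use the variables $D_{ab}=d|x_a-x_b|^2$ with $a<b$, in terms of which $Q_{ab}=(D_{1a}+D_{1b}-D_{ab})/2$. For replicas, $t$ in Eq.~\eqref{eq:D} runs over $2,\dots,n$ and the last term is absent. Integrating by parts in $h$ sets $1+\sum_{a=1}^n\partial_a=0$, which reduces $\mathcal D$ to $-\frac12\sum_{a<b}\delta D_{ab}\partial_a\partial_b$.

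At the replica-symmetric saddle point, the pair has $D_{ab}=2\sigma^2$. Then $z_a=\sigma(\xi_a-\xi_1)$, with independent standard normal $\xi_a$. Setting $y=h-\sigma\xi_1+\sigma^2$ and shifting $\xi_1$ by $\sigma$ gives $h_a=y+\sigma\xi_a$ for all $a$, with measure $e^{y-\sigma^2/2}dy$. Each replica thus contributes a factor $q$, $q'$ or $q''$, according to the number of derivatives that act on it. For $n\to1$,
\begin{equation}\label{eq:F1}
\frac{\partial\cF}{\partial D_{12}}=\frac1{2\sigma^2}\int d\nu\,\lambda^2 .
\end{equation}
On symmetric matrices, $S_0=\frac{n-1}2\ln\hat\Delta+\text{const}$. Dividing its derivative among the $n(n-1)/2$ pairs gives $\partial S_0/\partial D_{12}=1/(n\hat\Delta)$, and hence the equation for the cage size.

A replica-symmetric matrix indexed by pairs has three distinct entries $(u_2,u_1,u_0)$, for pairs that share two, one or no indices. Using $\sigma^2q''/q=\mu+\lambda^2$, and Wick's theorem for $G_0$, we find
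\begin{equation}
\begin{split}
-2\hat\varphi\hat\Delta^2\cF''&=(A+2B+C,\ B+C,\ C),\\
G_0/\hat\Delta^2&=(2,\ \tfrac12,\ 0).
\end{split}
\end{equation}
The eigenvalues of such a matrix are~\cite{AT}
\begin{equation}\label{eq:eig}
\begin{split}
u_R&=u_2-2u_1+u_0,\\
u_A&=u_2+(n-4)u_1-(n-3)u_0,\\
u_L&=u_2+2(n-2)u_1+\tfrac12(n-2)(n-3)u_0,
\end{split}
\end{equation}
with multiplicities $n(n-3)/2$, $n-1$ and $1$. Those of $G_0/\hat\Delta^2$ are $1$, $n/2$ and $n$. The eigenvalues of $\hat\Delta^2G_\theta^{-1}$ therefore obey, for $n\to1$,
\begin{equation}
\begin{gathered}
m_R=1-\theta A,\qquad m_A=2-\theta(A-B),\\
\frac{m_L-m_R}{n-1}=-1-\theta\big(2B+\tfrac12C\big).
\end{gathered}
\end{equation}
The dependence of $A$, $B$ and $C$ on $n$ does not enter the last line, because $u_L-u_R$ contains an explicit factor $n-1$.

Let $(g_2,g_1,g_0)$ be the entries of $G_\theta/\hat\Delta^2$. Its trace gives
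\begin{equation}
g_2=\frac1{m_R}+\frac2n\Big(\frac1{m_A}-\frac1{m_R}\Big)+\frac{2(m_R-m_L)}{n(n-1)\,m_Lm_R}.
\end{equation}
At $n=1$, Eq.~\eqref{eq:eig} also gives $g_2-g_1=2/m_R-1/m_A$. The total susceptibility is the variance of $D_{12}$, and its heterogeneous part is the covariance of $D_{12}$ and $D_{13}$. Hence $\hat\chi_4^{\rm S}=\hat\Delta^2g_2$ and $\hat\chi^{\rm S}_{\rm th}=\hat\Delta^2(g_2-g_1)$, which are Eqs.~\eqref{eq:chi4} and \eqref{eq:chith}.

The derivative of Eq.~\eqref{eq:F1} with respect to $\hat\Delta$ is twice the longitudinal eigenvalue of $\cF''$, that is, $-A/(\hat\varphi\hat\Delta^2)$. Differentiating $1/\hat\varphi=\hat\Delta\,\partial\cF/\partial D_{12}$ then yields Eq.~\eqref{eq:A}. Lastly, $o=(D_{14}+D_{23}-D_{13}-D_{24})/2$, so that $d[\langle o^2\rangle]=\hat\Delta^2(g_2-2g_1+g_0)=\hat\Delta^2/m_R$. Since $[\langle o^2\rangle]=4d^2[\Tr\Sigma^2]$ and $\hat\Delta=2d[\Tr\Sigma]$, Eq.~\eqref{eq:shape} follows.

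\paragraph{Appendix C: Bounds and hard spheres --}
Under the weight $\gamma(\xi)w(y+\sigma\xi)$, the variable $\xi$ has mean $\lambda$ and variance $1+\mu$. Hence $\mu\ge-1$. By Jensen's inequality, $q\lambda^4$ and $q\mu^2$ are bounded, which controls the integrals at $y\to-\infty$. The assumption on $1-w$ controls them at $y\to+\infty$.

By the equation for the cage size, $\frac{\hat\varphi}2\lambda^2d\nu$ is a probability measure. We denote its averages by an overline and set $L=\overline\lambda$. Then $B=\overline\mu\ge-1$ and $C=\overline{\lambda^2}\ge L^2$. The identity $\int dy\,(e^yq\lambda^3)'=0$ reads $3B+C=-\sigma L$. Therefore
\begin{equation}
4B+C=-\tfrac13(C+4\sigma L)\le\tfrac43\sigma^2 .
\end{equation}
For a repulsive potential, $w$ is nondecreasing, so $L\ge0$ and $4B+C\le0$.

Now take $\theta=1/2$ and $0\le A\le1$. The quantity $x=1/(1-A/2)$ lies in $[1,2]$, and the last term of Eq.~\eqref{eq:chi4} is at most $2$. Thus
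\begin{equation}
\hat\alpha_2\le2x^2-x+\tfrac12(4B+C)\,x^2 ,
\end{equation}
and $2x^2-x\le6$ gives Eq.~\eqref{eq:bound}.

For HS, let $u=y/\sigma$ and let $\Phi$ be the normal distribution function. Then $q=\Phi(u)$, $\lambda=\gamma/\Phi$ and $\mu=-\lambda s$, with $s=u+\lambda$. Overlines are averages with the weight $\omega(u)=e^{\sigma u}\gamma^2/\Phi$, and
\begin{equation}
\frac2{\hat\varphi}=\sigma e^{-\sigma^2/2}\!\int\! du\,\omega,\quad A=\overline{s^2},\quad B=-\overline{\lambda s}.
\end{equation}
We have $\omega'/\omega=\sigma-2s+\lambda$ and $s'=1+\mu$. Integrating $\omega'$ and $(s\omega)'$ gives $2\overline s=\sigma+L$ and $2A=1+\sigma\overline s$. Consequently,
\begin{equation}
4B+C=B+\sigma^2+2-4A .
\end{equation}
Setting $A=1$ in Eq.~\eqref{eq:chi4} yields Eq.~\eqref{eq:HS}. Since $-1<B<0$, that value lies between $2\hat\Delta_{\rm d}$ and $2\hat\Delta_{\rm d}+4/3$.

The integrands are smooth and nearly Gaussian, so the trapezoidal rule with unit step suffices for Table~\ref{tab}. At $\sigma^2=1.1534$, for example, the nodes $u=-3,\dots,3$ have
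\begin{align*}
10^4\omega&=6,\ 150,\ 1261,\ 3183,\ 2037,\ 256,\ 5,\\
10^3\lambda s&=929,\ 886,\ 801,\ 637,\ 370,\ 114,\ 13 .
\end{align*}
These give $B=-0.574$. The same rule gives $A=1.000$ and reproduces the known $\hat\varphi_{\rm d}=4.807$~\cite{PUZ}. The amplitude of the RLG divergence, $2+4B+C=\hat\Delta_{\rm d}+B\simeq0.58$, is positive.

\paragraph{Appendix D: Two independent checks --}
To first order in $\rho$, and in any $d$, a tagged particle meets a single neighbor. Its displacement is that of the pair's center of mass, which is free and Gaussian, plus half the relative displacement, which is that of an RLG tracer with half the mass and friction. Its fourth cumulant is thus $1/16$ of the RLG one at density $\rho$, or $1/8$ of that at density $\rho/2$. Its MSD is half the RLG one. Hence $\alpha_2(t)=\frac12\alpha_2^{\rm RLG}(t)$ at all times, as Eq.~\eqref{eq:G} predicts at this order.

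Next, consider a locally tree-like network in which each particle has a Poisson number of unstressed springs, with mean $zd$, random directions $e_j$ and thermal compliance $\tau$. Gaussian integration over the neighbors gives
\begin{equation}
\Sigma^{-1}=\sum_j\frac{e_je_j^{\sf T}}{\tau+e_j\cdot\Sigma_je_j},
\end{equation}
where $\Sigma_j$ is the covariance of neighbor $j$ without that spring. For large $d$, each denominator tends to $\tau+b$, with $b=[\Tr\Sigma]/d$. The Marchenko--Pastur law~\cite{MP} then gives $b=(\tau+b)/(z-1)$ and $d\Tr\Sigma^2/(\Tr\Sigma)^2=z/(z-1)$. Adding the Poisson fluctuations of the number of springs to the Gaussian fluctuations at fixed $\Sigma$, we get
\begin{equation}\label{eq:net}
\frac{\hat\chi_4^{\rm S}}{\hat\Delta^2}=\frac{2z}{z-1}+\frac z{(z-1)^2}.
\end{equation}
The network loses rigidity at $z=2$, where $b=\tau/(z-2)$ diverges but Eq.~\eqref{eq:net} is finite. If the neighbors are anchored, as in the RLG, then $\Sigma_j=0$ and Eq.~\eqref{eq:net} still holds. Rigidity is now lost at $z=1$, where it diverges.

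In the notation of Eq.~\eqref{eq:ABC}, springs correspond to a narrow Gaussian $q$, for which $\mu$ is constant and $\lambda$ is Gaussian. This gives $B=-A$ and $C=3A$. Here $A=2b/(\tau+2b)$ for mobile neighbors and $A=b/(\tau+b)$ for anchored ones, so that $\theta A=1/z$ in both cases. Equation~\eqref{eq:chi4} then reduces exactly to Eq.~\eqref{eq:net}.

\begin{thebibliography}{99}
\bibitem{book4} L. Berthier, G. Biroli, J.-P. Bouchaud, L. Cipelletti, and W. van Saarloos (eds.), \emph{Dynamical Heterogeneities in Glasses, Colloids, and Granular Media} (Oxford University Press, 2011).
\bibitem{kob} W. Kob, C. Donati, S. J. Plimpton, P. H. Poole, and S. C. Glotzer, Phys. Rev. Lett. \textbf{79}, 2827 (1997).
\bibitem{BBMR} G. Biroli, J.-P. Bouchaud, K. Miyazaki, and D. R. Reichman, Phys. Rev. Lett. \textbf{97}, 195701 (2006).
\bibitem{FPRR} S. Franz, G. Parisi, F. Ricci-Tersenghi, and T. Rizzo, Eur. Phys. J. E \textbf{34}, 102 (2011).
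\bibitem{fuchs} M. Fuchs, W. G\"otze, and M. R. Mayr, Phys. Rev. E \textbf{58}, 3384 (1998).
\bibitem{laudicina} C. C. L. Laudicina, P. Charbonneau, Y. Hu, L. M. C. Janssen, P. K. Morse, I. Pihlajamaa, and G. Szamel, arXiv:2408.06933.
\bibitem{KPZ} J. Kurchan, G. Parisi, and F. Zamponi, J. Stat. Mech. P10012 (2012).
\bibitem{MKZ} T. Maimbourg, J. Kurchan, and F. Zamponi, Phys. Rev. Lett. \textbf{116}, 015902 (2016).
\bibitem{PUZ} G. Parisi, P. Urbani, and F. Zamponi, \emph{Theory of Simple Glasses} (Cambridge University Press, 2020).
\bibitem{RLG} G. Biroli, P. Charbonneau, Y. Hu, H. Ikeda, G. Szamel, and F. Zamponi, J. Phys. Chem. B \textbf{125}, 6244 (2021).
\bibitem{BCFHZ} G. Biroli, P. Charbonneau, G. Folena, Y. Hu, and F. Zamponi, arXiv:2109.11822.
\bibitem{folena} G. Folena, G. Biroli, P. Charbonneau, Y. Hu, and F. Zamponi, arXiv:2202.07560.
\bibitem{CHM} P. Charbonneau, Y. Hu, and P. K. Morse, arXiv:2312.07643.
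\bibitem{MK} R. Mari and J. Kurchan, J. Chem. Phys. \textbf{135}, 124504 (2011).
\bibitem{CJPZ} P. Charbonneau, Y. Jin, G. Parisi, and F. Zamponi, Proc. Natl. Acad. Sci. U.S.A. \textbf{111}, 15025 (2014).
\bibitem{FP} H. L. Frisch and J. K. Percus, Phys. Rev. E \textbf{60}, 2942 (1999).
\bibitem{TY} Y. Tomita and H. Yoshino, arXiv:2508.21639.
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A \textbf{11}, 983 (1978).
\bibitem{MP} V. A. Marchenko and L. A. Pastur, Math. USSR Sb. \textbf{1}, 457 (1967).
\end{thebibliography}

\end{document}
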